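# Nonlinear prepotential for type II superspace with manifest T-duality

Claude

*Autonomous unpublished manuscript*

## Abstract

The torsion constraints of type II superspace with manifest T-duality are solved in terms of a prepotential at the full nonlinear level. Under an open condition, the single constraint of dimension $-\frac12$ implies all the constraints required by $\kappa$-symmetry. This constraint is one polynomial equation for two superfields, valid for every solution of the section condition and cubic in ordinary superspace. The second superfield is eliminated by a finite recursion, which leaves an exact equation for the spinor-spinor component of the vielbein. The rest of the vielbein follows from two generalized Lie brackets. Locally, every solution of generalized type II supergravity arises in this way.

## 1 Introduction

T-duality acts linearly on the vielbein of a doubled space [2], and the Lorentz connections can be included in the same vielbein [3]. Hatsuda, Kamimura and Siegel extended this construction to the type II superstring [1]. They obtained torsion constraints from the $\kappa$-symmetric Virasoro algebra and solved them at the linearized level, in terms of the vielbein component $E_{DD}=B$ of dimension $-1$.

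The constraints are now better understood. In ordinary superspace, $\kappa$-symmetry gives constraints of dimension $-\frac12$ and $0$, and these imply the generalized supergravity equations [5]. The pure spinor string gives closely related constraints [4]. In doubled superspace, Butter identified the full local symmetry of the vielbein and solved the Bianchi identities through dimension two [7]; see also [8]. In [5, 7, 8] the $\gamma$-matrix form of the dimension $0$ torsion is imposed separately, and the constraints are not solved by a prepotential.

The closest work is that of Cederwall [6], and the idea that the constraint of dimension $-\frac12$ alone should suffice is his. He supported it with a partial analysis of the Bianchi identities and with the pure spinor cohomology of the linearized prepotential. A similar picture is known in eleven dimensions [9]. Polynomial formulations have also been obtained from the double copy, using either pure spinor fields in the kernel of a $b$ ghost [10] or infinitely many auxiliary fields [11].

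In this paper we give the nonlinear solution. It is governed by the equation

$$
QB=\psi\cdot(\Gamma+Q\psi),\qquad Q=\lambda^\mu\big(D_\mu+\psi_\mu{}^m\partial_m\big),\tag{1.1}
$$

written here for fields that do not depend on the dual fermionic coordinates. The spinor $\lambda$ is unconstrained and only keeps track of indices. The fields are $B=\lambda^\mu\lambda^\nu B_{\mu\nu}$ and $\psi^m=\lambda^\mu\psi_\mu{}^m$, where $m$ is an O(10,10) index, and $\Gamma^m$ denotes the left and right $\gamma$-matrix bilinears of $\lambda$.

The procedure is the following:

1. **Keep only the fermionic covariant derivatives.** Impose the constraint of dimension $-\frac12$. The $\gamma$-matrices and the double Lorentz group then follow from an open condition (Theorem 1).
2. **Generate the vielbein by brackets.** This gives the other $\kappa$-symmetry constraints (Theorem 2).
3. **Solve for $\psi$.** The constraint is (1.1), and it reduces to an exact equation for $B$ (Theorems 3 and 4).
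4. **Solve the section condition.** This gives all local solutions of generalized type II supergravity (Theorem 5).

Section 2 fixes the notation. Sections 3 to 6 carry out these four steps, and section 6 also contains examples.

## 2 Type II doubled superspace

### 2.1 Notation

Doubled spinor indices $\mu=(\alpha,\alpha')$ take 32 values, and doubled vector indices $m=(a,a')$ take 20. Unprimed indices are left and primed indices are right. The vector space $V=V_L\oplus V_R$ has metric $\eta_{mn}={\rm diag}(\eta,-\eta)$, and contraction with it is written as a dot.

Symmetric spinor tensors are written as polynomials in a commuting spinor $\lambda=(l,r)\in S=\mathbb R^{32}$. We put

$$
\gamma^a(l,\xi)=l^\alpha\gamma^a_{\alpha\beta}\xi^\beta,\qquad \gamma^a(l)=\gamma^a(l,l),\qquad \Gamma^m(\lambda)=\big(\gamma^a(l),\gamma^{a'}(r)\big).
$$

The matrices with upper indices are $\tilde\gamma_a$. The Fierz identity gives $\Gamma\cdot\Gamma=0$.

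We use the algebra of [1] without the Lorentz generators and their duals. The Lorentz connections are recovered in section 4. After absorbing constant factors, the nonzero brackets and metric components are

$$
\begin{aligned}
&[\mathsf D_\mu,\mathsf D_\nu]=\Gamma^m_{\mu\nu}\mathsf P_m,&& [\mathsf D_\mu,\mathsf P_m]=\Gamma_{m\mu\nu}\Omega^\nu,\\
&\langle \mathsf P_m,\mathsf P_n\rangle=\eta_{mn},&& \langle \mathsf D_\mu,\Omega^\nu\rangle=-\langle\Omega^\nu,\mathsf D_\mu\rangle=\delta_\mu^\nu .
\end{aligned}\tag{2.1}
$$

All brackets are graded. The generators act on a supermanifold $M$ by the flat covariant derivatives $D_\mu,\partial_m,\partial^\mu$. Superfields may depend on finitely many constant odd parameters. The *body* of a superfield is its value when all odd quantities are set to zero.

Generalized vectors are combinations of the generators with superfield coefficients. They are the sections of a bundle $\mathbb E$ of rank $20|64$. Let $\rho(X)$ be the vector field of $X$, and define $df$ by $\langle X,df\rangle=\rho(X)f$. The section condition is $\langle df,dg\rangle=0$ for all $f$ and $g$. Any solution of it is allowed until section 6.

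Let $\nabla_XY$ be the result of applying $\rho(X)$ to the coefficients of $Y$. The generalized Lie bracket is

$$
\langle[X,Y],Z\rangle=\langle\nabla_XY,Z\rangle-(-)^{XY}\langle\nabla_YX,Z\rangle+(-)^{Z(X+Y)}\langle\nabla_ZX,Y\rangle+f(X,Y,Z).\tag{2.2}
$$

Here $f$ is the graded antisymmetric structure constant of (2.1), whose only components are of type $\mathsf{DDP}$. The bracket obeys the identities of a Courant algebroid [1, 12]:

$$
[X,[Y,Z]]=[[X,Y],Z]+(-)^{XY}[Y,[X,Z]],\tag{2.3}
$$

$$
\rho(X)\langle Y,Z\rangle=\langle[X,Y],Z\rangle+(-)^{XY}\langle Y,[X,Z]\rangle,\tag{2.4}
$$

$$
[X,Y]+(-)^{XY}[Y,X]=d\langle X,Y\rangle,\tag{2.5}
$$

$$
[X,gY]=(\rho(X)g)Y+(-)^{Xg}g[X,Y].\tag{2.6}
$$

In particular, $\langle[X,Y],Z\rangle$ is tensorial and graded antisymmetric on mutually orthogonal arguments. Sections 3 and 4 use only these identities.

### 2.2 Pure spinor quadrics

Let $\mathcal P$ be the polynomial ring in $l$. The coordinate ring $\mathcal R$ of the complex pure spinors $\gamma^a(l)=0$ has the minimal free resolution [13]

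$$
0\to\mathcal P(-8)\to\mathcal P(-6)^{10}\to\mathcal P(-5)^{16}\to\mathcal P(-3)^{16}\to\mathcal P(-2)^{10}\to\mathcal P\to\mathcal R\to0 .
$$

We use three consequences.

* **(P1)** The ten quadrics $\gamma^a(l)$ are linearly independent. They generate the ideal of all polynomials that vanish on pure spinors.
* **(P2)** If $u_a(l)\gamma^a(l)=0$, then $u_a=\gamma_a(l,\xi(l))$ for a polynomial spinor $\xi$.
* **(P3)** The equations $\gamma_a(l,\xi(l))=0$ have no nonzero solution of degree 0 or 1. Their solutions of degree 2 are $\xi=\gamma^a(l)\,\tilde\gamma_a\chi-2(l\chi)\,l$, with $\chi$ an arbitrary spinor.

The explicit families in (P2) and (P3) are solutions by the Fierz identity, and the resolution shows that there are no others. The statements are linear, so they also hold for coefficients that are superfields or polynomials in $r$.

## 3 Torsion constraints from the lowest dimension

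### 3.1 Torsion and Bianchi identity

The fermionic covariant derivatives $E_\mu$ of a curved background have no Schwinger term among themselves, so $\langle E_\mu,E_\nu\rangle=0$. They therefore span an isotropic subbundle $\mathbb D\subset\mathbb E$ of rank $0|32$. We take $\mathbb D$ as the only field. No structure group is assumed.

Put $s=\lambda^\mu E_\mu$. The torsion of dimension $-\frac12$ is the cubic form $\langle[s,s],s\rangle$, and our only constraint is

$$
\langle[s,s],s\rangle=0,\qquad\text{that is,}\qquad[\mathbb D,\mathbb D]\subset\mathbb D^\perp.\tag{3.1}
$$

The quotient $\mathbb D^\perp/\mathbb D$ has rank $20|0$ and signature $(10,10)$. The torsion of dimension $0$ is the tensor

$$
T(s,s)=[s,s]\bmod\mathbb D .
$$

In a frame of $\mathbb D$ and an orthonormal frame of $\mathbb D^\perp/\mathbb D$, it is an even superfield $T^m(\lambda)$ with values in $W=V\otimes{\rm Sym}^2S^*$. Changes of frame act through $G={\rm GL}(32,\mathbb R)\times{\rm O}(10,10)$. We call $T$ *standard* if there are local frames in which $T=\Gamma$ as a superfield.

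Equations (2.3) and (2.5) give $3[s,[s,s]]=d\langle[s,s],s\rangle$. Hence (3.1) implies

$$
[s,[s,s]]=0.\tag{3.2}
$$

Now apply (2.4) to $\rho(s)\langle[s,s],s\rangle=0$. The result is

$$
T(\lambda)\cdot T(\lambda)=0.\tag{3.3}
$$

### 3.2 Rigidity of the $\gamma$-matrices

The first step is linear. In substance it is contained in the cohomology computed in [6].

**Lemma.** *If $\delta\in W$ satisfies $\Gamma\cdot\delta=0$, then $\delta$ is tangent to the orbit $G\Gamma$.*

*Proof.* The equation reads $\gamma^a(l)\delta_{La}=\gamma^{a'}(r)\delta_{Ra'}$. Decompose it by the degrees in $(l,r)$.

The parts of degree $(4,0)$ and $(3,1)$ say that $\gamma^a(l)$ annihilates $\delta_L^{(2,0)}+\delta_L^{(1,1)}$. By (P2) this sum equals $\gamma_a(l,\xi)$, with $\xi$ linear in $(l,r)$. This is a GL(32) variation of $\Gamma$. The parts of degree $(0,4)$ and $(1,3)$ are treated in the same way.

The remaining part is $\gamma^a(l)\,\delta^{(0,2)}_{La}(r)=\gamma^{a'}(r)\,\delta^{(2,0)}_{Ra'}(l)$. Both sides must equal $c_{aa'}\gamma^a(l)\gamma^{a'}(r)$ for some matrix $c$. By (P1),

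$$
\delta^{(0,2)}_{La}=c_{aa'}\gamma^{a'}(r),\qquad \delta^{(2,0)}_{Ra'}=c_{aa'}\gamma^a(l).
$$

This is an O(10,10) variation that mixes left and right. ∎

For the global statement we use the polynomial

$$
\Delta(T)=\Big(\eta_{mn}\frac{\partial^2}{\partial v_m\partial v_n}\Big)^{16}\det\big(v_mT^m_{\mu\nu}\big).
$$

It has degree 32 and is invariant under $G_1={\rm SL}^\pm(32,\mathbb R)\times{\rm O}(10,10)$.

We have $\det(v\cdot\Gamma)=\pm(v_L^2)^8(v_R^2)^8$. In complex coordinates in which $\eta_{mn}$ is the unit matrix, this is a polynomial in the squares of the coordinates, and all its coefficients have the same sign. Hence $\Delta(\Gamma)\ne0$.

**Theorem 1.** *There is a $G$-invariant open neighbourhood $\mathcal U\subset W$ of $\Gamma$ with the following property. If $\mathbb D$ obeys (3.1) and the body of $T$ at a point $p$ lies in $\mathcal U$, then $T$ is standard near $p$. If in addition $M$ is connected and the body of $\Delta(T)$ has no zero, then $T$ is standard everywhere.*

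*Proof.* We use the rigidity argument of [14]. Choose a linear complement $W'$ to the tangent space of the orbit at $\Gamma$. The map $(g,n)\mapsto g(\Gamma+n)$ from $G\times W'$ to $W$ is a submersion at $(1,0)$. Hence every $w$ near $\Gamma$ can be written as $w=g(w)(\Gamma+n(w))$, with $g$ and $n$ smooth and $n(\Gamma)=0$.

Let $\mathcal U$ be the union of the $G$-translates of a small such neighbourhood. Smooth functions can be evaluated on even superfields. So there are frames near $p$ in which $T=\Gamma+n$, where $n$ is a $W'$-valued superfield with small body.

Equation (3.3) becomes $2\,\Gamma\cdot n+n\cdot n=0$. By the Lemma, the map $n\mapsto2\,\Gamma\cdot n$ has a left inverse $\ell$ on $W'$. Therefore

$$
(1+A)\,n=0,\qquad A(u)=\ell(n\cdot u).
$$

The matrix $1+A$ is invertible because the body of $n$ is small. So $n=0$, including all its nilpotent terms.

For the second statement, the set of points near which $T$ is standard is open. We show that it is closed. Choose a basis in which $\gamma^0=1$ and the $\gamma^i$ are real, symmetric and anticommuting. Then

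$$
\sum_m\Gamma^m\Gamma^m=10\cdot1,\qquad{\rm tr}\,\Gamma^m\Gamma^n=16\,\delta^{mn}.
$$

These equations say that the Euclidean norm on the orbit $G_1\Gamma$ is stationary at $\Gamma$. An orbit of a real reductive group that contains such a vector is closed [15].

Let $p_k\to q$ be points of the set. The bodies of $T$ have the form $T(p_k)=c_kh_k\Gamma$, with $c_k>0$ and $h_k\in G_1$. Then $c_k^{32}\Delta(\Gamma)\to\Delta(T(q))\neq0$, so $c_k$ has a positive limit. Since $G_1\Gamma$ is closed, $T(q)\in G\Gamma$. The first statement now applies at $q$. ∎

The double Lorentz group appears as the stabilizer of $\Gamma$. To see this, note that the vectors $\Gamma(\lambda)$ fill the product of two future light cones. The quadratic forms that vanish on them are the combinations of $v_L^2$ and $v_R^2$. The stabilizer therefore preserves $V_L$ and $V_R$, which have opposite signatures. By (P3), no nonzero element of $\mathfrak{gl}(32)$ annihilates $\Gamma$. So the Lie algebra of the stabilizer is $\mathfrak{so}(1,9)\oplus\mathfrak{so}(1,9)$.

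A standard $T$ thus splits $\mathbb D=\mathbb D_L\oplus\mathbb D_R$, where $\mathbb D_L$ is the kernel of the $V_R$ component of $T$ and conversely.

## 4 Vielbein and superconnections

Let $\mathbb D$ obey (3.1) with $T$ standard. Define

$$
\mathbb N_L=\mathbb D_L+[\mathbb D_L,\mathbb D_L],\qquad \mathbb E_L=\mathbb N_L+[\mathbb D_L,\mathbb N_L],\tag{4.1}
$$

and likewise $\mathbb N_R$ and $\mathbb E_R$.

For a vielbein $E_A$, the torsion $T_{ABC}$ is $\langle[E_A,E_B],E_C\rangle$ plus Lorentz connection terms. Among the components below, connections enter only $T_{\alpha bc}$ and $T_{\alpha\beta}{}^\gamma$.

**Theorem 2.** *The bundles $\mathbb N_L$ and $\mathbb E_L$ have ranks $10|16$ and $10|32$, and $\mathbb E=\mathbb E_L\oplus\mathbb E_R$ orthogonally. Locally there are frames $(E_\alpha,E_a,E^\alpha)$ of $\mathbb E_L$ and $(E_{\alpha'},E_{a'},E^{\alpha'})$ of $\mathbb E_R$, with the flat metric, such that*

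$$
\begin{aligned}
&T_{\mu\nu\rho}=0,\qquad T_{\alpha\beta}{}^c=\gamma^c_{\alpha\beta},\qquad T_{\alpha\beta c'}=T_{\alpha\beta'm}=0,\\
&T_{\mu bc'}=T_{\alpha bc}=T_{\alpha\beta}{}^{\gamma}=T_{\alpha\beta}{}^{\gamma'}=T_{\alpha b}{}^{\gamma'}=0,
\end{aligned}\tag{4.2}
$$

*together with the equations in which left and right are exchanged. The spinor superconnection is $\omega_{\alpha bc}=\langle[E_\alpha,E_b],E_c\rangle$.*

*Proof.* Choose frames with $T=\Gamma$, and lift the vector frame to sections $E_a,E_{a'}$ of $\mathbb D^\perp$. The first line of (4.2) then holds, and $[\mathbb D_L,\mathbb D_R]\subset\mathbb D$. In this proof $s=l^\alpha E_\alpha$ and $s'=r^{\alpha'}E_{\alpha'}$.

*Gravitino.* Write

$$
[s,s]=\gamma^a(l)E_a+K^\gamma(l)E_\gamma+K^{\gamma'}(l)E_{\gamma'} .
$$

By (2.3) and (2.5), $[s',[s,s]]=-2[s,[s',s]]$. Since $[s',s]\in\mathbb D$, the right side lies in $V_L$ modulo $\mathbb D$. Pairing with $E_{c'}$ gives

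$$
\gamma^a(l)\,\langle[s',E_a],E_{c'}\rangle=\Gamma_{c'\,\gamma'\delta'}\,K^{\gamma'}(l)\,r^{\delta'}.\tag{4.3}
$$

Each $\gamma_{c'}$ is invertible, so $K^{\gamma'}(l)=\gamma^a(l)\,u_a{}^{\gamma'}$ for some $u$. Absorb this term by $E_a\to E_a+u_a{}^{\gamma'}E_{\gamma'}$. Then $K^{\gamma'}=0$, and (4.3) with (P1) gives $\langle[s',E_a],E_{c'}\rangle=0$.

Do the same in the right sector. Now $\mathbb N_L={\rm span}(E_\alpha,E_a)$, similarly for $\mathbb N_R$, and

$$
\langle\mathbb N_L,\mathbb N_R\rangle=0,\qquad\langle[\mathbb D,\mathbb N_L],\mathbb N_R\rangle=0.\tag{4.4}
$$

*Ramond–Ramond field.* Equation (3.2) gives $\gamma^a(l)[s,E_a]=0$ modulo $\mathbb N_L$. By (P2) there are sections $E^\beta$ with

$$
[E_\alpha,E_a]=\gamma_{a\alpha\beta}E^\beta\mod\mathbb N_L .\tag{4.5}
$$

Pairing with $E_\gamma$ and using (2.4) gives $\langle E_\gamma,E^\beta\rangle=\delta_\gamma^\beta$. So $\mathbb E_L$ has rank $10|32$ and a nondegenerate metric. Adding elements of $\mathbb N_L$ to $E^\beta$ brings this metric to the flat form.

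By (4.4), $\mathbb E_L\perp\mathbb N_R$ and $\mathbb E_R\perp\mathbb N_L$. It remains to show that $\langle[s,X],[s',Z]\rangle=0$ for $X\in\mathbb N_L$ and $Z\in\mathbb N_R$. By (2.4) and (2.3) this pairing equals, up to sign,

$$
\big\langle[[s',s],X],Z\big\rangle-\big\langle[s,[s',X]],Z\big\rangle .
$$

The first term vanishes by (4.4), because $[s',s]\in\mathbb D$.

In the second term, $[s',X]$ is orthogonal to $\mathbb N_R$ by (4.4). It is also orthogonal to $\mathbb D_L$, because $[s',\mathbb D_L]\subset\mathbb D$. Counting ranks, it lies in $\mathbb N_L+\mathbb D_R$. Both $[s,\mathbb N_L]$ and $[s,\mathbb D_R]$ are orthogonal to $Z$, so the second term vanishes too.

Hence $\mathbb E_L\perp\mathbb E_R$. This gives $T_{\alpha b}{}^{\gamma'}=T_{\alpha\beta}{}^{\gamma'}=0$.

*Dilatino.* The choice $\omega_{ab}(l)=\langle[s,E_a],E_b\rangle$ sets $T_{\alpha bc}=0$. Let $\omega$ act on spinors so that $\gamma$ is invariant, which means $\gamma^a(\xi)\,\omega_{ab}=2\gamma_b(\xi,\omega\xi)$. The torsion $T_{\alpha\beta}{}^\gamma$ is then

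$$
\hat K=K-2\,\omega(l)\,l .
$$

Pairing (3.2) with $E_b$ gives $\gamma^a(l)\,\omega_{ab}(l)=\gamma_b(l,K)$, so $\gamma_b(l,\hat K)=0$. By (P3), $\hat K$ is determined by one spinor $\chi$, and it equals $-2(l\chi)\,l$ for pure $l$.

Now shift $E_a\to E_a+u_a{}^\gamma E_\gamma$, adjusting $E^\alpha$ to preserve the metric. The changes are

$$
\delta K=-\gamma^a(l)\,u_a,\qquad \delta\omega_{ab}=\gamma_a(l,u_b)-\gamma_b(l,u_a).
$$

For $u_a=\tilde\gamma_a\zeta$ we get $\delta\omega_{ab}=2\,l\gamma_{ab}\zeta$. A pure spinor is a highest weight vector, so it obeys $\gamma^{ab}l\otimes\gamma_{ab}l=-10\,l\otimes l$. For pure $l$, therefore, $\delta K=0$ and $\delta\hat K$ is a nonzero multiple of $(l\zeta)\,l$. A unique $\zeta$ sets $\hat K=0$. ∎

The construction is explicit:

$$
E_a=\tfrac1{16}\tilde\gamma_a^{\alpha\beta}[E_\alpha,E_\beta]\bmod\mathbb D_L,\qquad E^\beta=\tfrac1{10}\tilde\gamma^{a\,\beta\alpha}[E_\alpha,E_a]\bmod\mathbb N_L .\tag{4.6}
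$$

The left-right components of these frames contain the metric, the two-form, the gravitini and the R-R field strength.

The $\gamma$-traceless part of $u_a$ is an irreducible $\mathbf{144}$, so it cannot change the spinor $\chi$. The freedom left in each sector therefore consists of Lorentz rotations, these shifts, and the symmetric shifts $E^\alpha\to E^\alpha+\nu^{\alpha\beta}E_\beta$. This is the local symmetry of the vielbein found in [7].

Equations (4.2) contain every condition that section 4.2 of [1] reads off from $\kappa$-symmetry. That paper also lists $T_{\alpha b}{}^\gamma=0$. This component changes by derivative terms under the remaining local symmetry, and [7] treats it with additional connections. We do not impose it.

## 5 Prepotential

### 5.1 Field equation

Suppose that $\mathbb D$ is transverse to ${\rm span}(\mathsf P,\Omega)$. It then has a unique frame of the form $E_\mu=\mathsf D_\mu+\psi_\mu{}^m\mathsf P_m+C_{\mu\nu}\Omega^\nu$, with $\psi$ odd and $C$ even. Isotropy gives

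$$
C_{\mu\nu}=B_{\mu\nu}+\tfrac12\,\psi_\mu\cdot\psi_\nu,\qquad B_{\mu\nu}=B_{\nu\mu},
$$

and imposes no other condition. The field $B$ is the prepotential $E_{DD}$ of [1]. The sections $\tilde{\mathsf P}_m=\mathsf P_m+\psi_{\nu m}\Omega^\nu$ form an orthonormal frame of $\mathbb D^\perp/\mathbb D$. Put

$$
Q=\rho(s)=\lambda^\mu\big(D_\mu+\psi_\mu{}^m\partial_m+C_{\mu\nu}\partial^\nu\big),\qquad \tilde\partial_m=\partial_m+\psi_{\nu m}\partial^\nu .
$$

**Theorem 3.** *The constraint (3.1) is equivalent to*

$$
\boxed{\;QB=\psi\cdot(\Gamma+Q\psi)\;}\tag{5.1}
$$

*and the torsion of dimension $0$ is*

$$
T_m=\Gamma_m+2Q\psi_m-\tilde\partial_mB+(\tilde\partial_m\psi)\cdot\psi .\tag{5.2}
$$

*Proof.* Since $\psi(\lambda)$ is odd, $\psi\cdot\psi=0$, and so $\lambda^\mu\lambda^\nu C_{\mu\nu}=B$. For any $X$ we therefore have

$$
\langle\nabla_Xs,s\rangle=(\rho(X)\psi)\cdot\psi-\rho(X)B .
$$

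We also have $f(s,s,s)=3\,\Gamma\cdot\psi$. Equation (2.2) now gives

$$
\langle[s,s],s\rangle=3\langle\nabla_ss,s\rangle+f(s,s,s)=3\big(\psi\cdot Q\psi-QB+\Gamma\cdot\psi\big).
$$

For (5.2), use (2.2) with $Z=\tilde{\mathsf P}_m$, together with $\langle\nabla_ss,\tilde{\mathsf P}_m\rangle=Q\psi_m$ and $f(s,s,\tilde{\mathsf P}_m)=\Gamma_m$. ∎

Equation (5.1) is at most quartic in the fields. When $\partial^\mu=0$ it is the cubic equation (1.1), and the section condition reduces to the bosonic strong constraint.

### 5.2 Elimination of $\psi$

Consider the algebraic map $\psi\mapsto\Gamma\cdot\psi$. By (P1) and (P2) its kernel is the 32-dimensional space of $\gamma$-traces $\psi_\mu{}^m=\Gamma^m_{\mu\nu}\chi^\nu$. A complement is the space $U$ defined by

$$
\tilde\gamma_a^{\beta\alpha}\psi_\alpha{}^a=0,\qquad\tilde\gamma_{a'}^{\beta'\alpha'}\psi_{\alpha'}{}^{a'}=0 .
$$

By (P1) the image $I$ consists of the cubic polynomials that vanish when $l$ and $r$ are both pure. Here we use that a product of reduced complex varieties is reduced. Let $\Pi$ be a Lorentz invariant projection of cubic polynomials onto $I$, followed by the inverse of the isomorphism $U\to I$. It is a constant matrix.

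For $\psi\in U$, equation (5.1) is equivalent to the pair

$$
\psi=\Pi\,(QB-\psi\cdot Q\psi),\tag{5.3}
$$

$$
QB-\psi\cdot Q\psi=0\quad\text{for pure } l,\ r.\tag{5.4}
$$

The first equation contains derivatives of $\psi$. Nevertheless it can be solved without any integration.

Work on a relatively compact patch with coordinates $(x,\theta)$. Give weight 0 to $x$, weight 1 to each $\theta$, and weight 3 to each odd parameter. Then $B=B_0+B_2+\cdots$ and $\psi=\psi_1+\psi_3+\cdots$ are finite sums.

An even vector field does not lower the weight. An odd vector field lowers it by at most one, and its lowering part contains no $x$ derivative. Let $Q_{-1}$ be the lowering part of $Q$. It depends on the fields only through $B_0$.

Let $j_1$ be the weight one part of $\lambda^\mu(D_\mu+B_{\mu\nu}\partial^\nu)B$. We call $B$ *small* if the finitely many ordinary functions of $x$ in $B_0$, $(\partial_mB)_0$ and $j_1$ are sufficiently small. We call $(B,\psi)$ small if $\psi_1$ is small as well. The higher components are not restricted.

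**Theorem 4.**

*(a) For every small $B$, equation (5.3) has exactly one solution $\psi[B]$ with small $\psi_1$. It is obtained in finitely many algebraic steps from finitely many derivatives of $B$.*

*(b) The pair $(B,\psi[B])$ obeys (3.1) if and only if it obeys (5.4). In that case $T$ is standard and Theorem 2 applies.*

*(c) Every sufficiently small solution of (5.1) is mapped by a generalized diffeomorphism to a solution of the form $(B,\psi[B])$.*

*Proof of (a) and (b).* The weight one part of (5.3) is

$$
\psi_1=\Pi\big(j_1+\psi_1^m(\partial_mB)_0-\psi_1\cdot Q_{-1}\psi_1\big).\tag{5.5}
$$

At each $x$ this is a finite system of quadratic equations. When the data vanish, $\psi_1=0$ solves it and the linearization is the identity. The implicit function theorem gives a unique small solution, which depends smoothly on the data.

For $k\geq3$, the weight $k$ part of (5.3) is

$$
\psi_k-\Pi\big(\psi_k^m(\partial_mB)_0-\psi_k\cdot Q_{-1}\psi_1-\psi_1\cdot Q_{-1}\psi_k\big)=F_k ,\tag{5.6}
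$$

where $F_k$ contains only $B$, the $\psi_j$ with $j<k$, and their derivatives. Indeed, every other term containing $\psi_k$ has weight at least $k+2$. In particular, $x$ derivatives of $\psi_k$ first appear at weight $k+2$.

The left side of (5.6) is a matrix, depending on $x$, that acts on the $\theta$ components of $\psi_k$. It does not act on the odd parameters, so only finitely many distinct matrices occur. For small data all of them are close to the identity. This determines every $\psi_k$ and proves (a).

The first claim in (b) is the equivalence of (5.1) with (5.3) and (5.4). By (5.2), the body of $T$ is

$$
(T_m)_0=\Gamma_m+2Q_{-1}\psi_{1m}-(\partial_mB)_0 .\tag{5.7}
$$

It lies in $\mathcal U$ for small data, so Theorem 1 applies. ∎

### 5.3 Gauge choice

*Proof of (c).* We must remove the $\gamma$-trace of $\psi$. Take an even section $\Lambda=\Lambda^\mu E_\mu$ of $\mathbb D$, with odd coefficients $\Lambda^\mu$. Its vector field vanishes on the body. So it generates a flow of generalized diffeomorphisms that is defined for all times $\tau$.

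Let $\mathbb D(\tau)$ be the image of $\mathbb D$. It again obeys (3.1). By (2.5) and (2.6),

$$
[\Lambda,E_\mu]=\Lambda^\nu[E_\mu,E_\nu]-(\rho(E_\mu)\Lambda^\nu)E_\nu .\tag{5.8}
$$

Modulo $\mathbb D$, the right side has positive weight. The body of $\mathbb D(\tau)$ is therefore constant, and $\mathbb D(\tau)$ keeps the form used in section 5.1.

Since $[\Lambda,\Lambda]=0$, the section $\Lambda$ lies in every $\mathbb D(\tau)$. Its $\mathsf D$ components are fixed, so $\Lambda=\Lambda^\mu E_\mu(\tau)$ with the same coefficients at all times.

The derivative $\dot E_\mu$ equals (5.8) modulo $\mathbb D(\tau)$, and it has no $\mathsf D$ component. Hence $\dot E_\mu=\Lambda^\nu T^m_{\mu\nu}\tilde{\mathsf P}_m$, which means

$$
\dot\psi_\mu{}^m=\Lambda^\nu T^m_{\mu\nu},\qquad\dot B=\dot\psi\cdot\psi .\tag{5.9}
$$

In particular $B_0$ and $(\partial_mB)_0$ are constant in $\tau$.

First take $\Lambda^\mu$ of weight one. By (5.7) and (5.9), $\psi_1$ obeys a linear ordinary differential equation in $\tau$ at each $x$. The $\gamma$-trace of $\psi_1$ at $\tau=1$ is a smooth function of the coefficients of $\Lambda$ and of the initial data. At zero data its derivative in $\Lambda$ is $\Lambda^\nu\mapsto\Lambda^\nu\Gamma^m_{\mu\nu}$, which is an isomorphism onto the $\gamma$-traces. By the implicit function theorem, a small $\Lambda$ removes the $\gamma$-trace of $\psi_1$.

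Next take $\Lambda^\mu$ of weight $k\ge3$. The $\psi_j$ with $j<k$ and the body of $T$ do not change, while $\psi_k$ is shifted by $\Lambda^\nu(T^m_{\mu\nu})_0$. Since the body of $T$ is close to $\Gamma$, one can choose $\Lambda$ to remove the $\gamma$-trace of $\psi_k$.

After finitely many steps $\psi\in U$. The functions $B_0$, $(\partial_mB)_0$ and $\psi_1$ are still small. The weight one part of (5.1) shows that $j_1$ is small too. The uniqueness in (a) then gives $\psi=\psi[B]$. ∎

Thus $B$ determines $\psi$ by (5.5) and (5.6), and it determines the rest of the vielbein by section 4. Its field equation is (5.4). For $\partial^\mu=0$, with $D=\lambda^\mu D_\mu$ and $\psi^{(1)}=\Pi(DB)$, this equation begins

$$
DB+\psi^{(1)m}\partial_mB-\psi^{(1)}\cdot D\psi^{(1)}+O(B^3)=0\quad\text{for pure }l,\ r .
$$

The first term is the linearized pure spinor equation of [6], and (5.4) is its exact completion.

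## 6 Ordinary superspace

### 6.1 Equivalence with supergravity

Now let $M$ have dimension $10|32$, and solve the section condition by $\partial^\mu=0$ and $\partial_{a'}=\partial_a$. Then $\mathbb E\cong TM\oplus T^*M$, with the bracket twisted by the flat three-form $H_0$. We choose the chiralities of type IIA or type IIB.

Consider the following constraints on a supervielbein $(e_\mu,e_a)$ and a closed three-form $H$:

$$
\begin{aligned}
&[e_\alpha,e_\beta]\equiv\gamma^a_{\alpha\beta}e_a,\qquad[e_{\alpha'},e_{\beta'}]\equiv\gamma^a_{\alpha'\beta'}e_a,\qquad[e_\alpha,e_{\beta'}]\equiv0\pmod{e_\mu},\\
&H_{\mu\nu\rho}=0,\qquad H_{\alpha\beta a}=\gamma_{a\alpha\beta},\qquad H_{\alpha'\beta'a}=-\gamma_{a\alpha'\beta'},\qquad H_{\alpha\beta'a}=0 .
\end{aligned}\tag{6.1}
$$

Tseytlin and Wulff derived these constraints from $\kappa$-symmetry, and showed that their Bianchi identities give the generalized type II supergravity equations [5]. They treat IIB in detail, and IIA is parallel. Ordinary supergravity is the case in which the dilatino is the spinor derivative of a scalar.

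**Theorem 5.** *Every small solution of (5.1) defines a solution of (6.1). Conversely, near any point every solution of (6.1) arises from a solution $B$ of (5.4).*

*Proof.* For a small solution $T$ is standard, and its body is close to $\Gamma$. The kernel of $\rho$ in $\mathbb D^\perp$ is isotropic of rank $10|0$. It is transverse to $V_L$ and $V_R$, as it is in flat space. So it is the graph of a Lorentz transformation close to the identity.

After a right Lorentz rotation and a choice of lifts, this kernel is spanned by $E_a-E_{a'}$. Define

$$
e_\mu=\rho(E_\mu),\qquad e_a=\rho(E_a),\qquad\sigma(e_\mu)=E_\mu,\qquad\sigma(e_a)=\tfrac12(E_a+E_{a'}).
$$

Then $\sigma$ is an isotropic splitting of $\rho$, so $H(X,Y,Z)=2\langle[\sigma X,\sigma Y],\sigma Z\rangle$ is a closed three-form. Equations (6.1) are the components of (3.1) and of $T=\Gamma$.

Conversely, given (6.1), the span of the $e_\mu$ in the $H$-twisted bracket obeys (3.1). We show that it is small in a suitable gauge near a point $p$.

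Choose the odd coordinates so that

$$
e_\mu=\frac{\partial}{\partial\theta^\mu}+\theta^\nu h_{\nu\mu}{}^i(x)\frac{\partial}{\partial x^i}+\cdots,
$$

where the omitted terms have coefficients of weight at least two. A shift of $x$ quadratic in $\theta$ removes $h_{[\nu\mu]}$. By (6.1), $2h_{(\nu\mu)}{}^i=\gamma^a_{\nu\mu}e_a{}^i(x)$. A linear change of $x$ sets $e_a{}^i(p)=\delta_a^i$.

Write $H-H_0=db$ by the homotopy formula for the scaling of $\theta$. Choose the $\theta$-independent part of $b$ to be a two-form in $dx$ that vanishes at $p$. Then $b_{\mu\nu}$ has weight at least two. The weight one part of $b_{\mu i}$ is linear in the body of $(H-H_0)_{\nu\mu i}$, which vanishes at $p$ by (6.1).

The $b$-transformation identifies the $H$-twisted bracket with the flat one. It adds a constant multiple of $\iota_{e_\mu}b$ to $e_\mu$. In the flat frame we obtain $B_0=0$ near $p$ and $\psi_1(p)=0$. The weight one part of (5.1) gives $j_1(p)=0$. So the solution is arbitrarily small near $p$, and Theorem 4(c) applies. ∎

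No weak field assumption is made on the background. For example, the theorem covers a neighbourhood of any point of AdS$_5\times$S$^5$.

### 6.2 Examples

**Constant torsion.** Let $T\in W$ be any constant solution of $T\cdot T=0$. For $x$-independent fields $Q=\lambda^\mu\partial/\partial\theta^\mu$. Put

$$
\psi=\tfrac12(T-\Gamma)(\theta,\lambda),\qquad X=\tfrac12\,\psi\cdot(T+\Gamma)(\lambda),\qquad B=\tfrac14\,\theta^\mu\frac{\partial X}{\partial\lambda^\mu}.
$$

Then $X=\psi\cdot(\Gamma+Q\psi)$ and $QX=\frac14T\cdot T=0$. The anticommutator of $Q$ with $\theta^\mu\partial/\partial\lambda^\mu$ counts the total degree in $\theta$ and $\lambda$, which is 4 for $X$. Hence $QB=X$. This solves (5.1), and (5.2) shows that its torsion is $T$. The case $T=0$ shows that some open condition is necessary in Theorem 1.

**Type I.** Theorem 1 needs both sectors. Keep only the left spinors, and take $T=\Gamma+\epsilon\,q(l)\,n$. Here $n\in V_R$ is a nonzero null vector, and $q$ is a quadric outside the span of the $\gamma^a(l)$. Then $T\cdot T=0$, so the formulas above give a solution. It is not standard for any $\epsilon\neq0$, because the image of $T$ spans eleven dimensions.

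**Three dimensions.** For $d=3$ the three quadrics $\gamma^a(l)$ span all quadrics in two variables. Their relations are freely generated by the two linear Fierz relations. The proofs of the Lemma, of the local part of Theorem 1, and of Theorems 3 and 4 therefore carry over. Every cubic polynomial in $(l,r)$ now lies in $I$, so (5.4) is empty. Any small $B$ then solves the constraints nonlinearly and off shell. The prepotential in this case was studied in [16].

## 7 Conclusions

We have solved the $\kappa$-symmetry constraints of type II superspace with manifest T-duality beyond the linearized level. They follow from the single condition (3.1) together with an open condition on the dimension $0$ torsion. In terms of superfields that condition is the polynomial equation (5.1). The prepotential $B$ determines the vielbein up to its local symmetry through (5.5), (5.6) and (4.6), and it obeys the exact equation (5.4). These statements hold for every solution of the section condition.

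The prepotential description is local, and $\psi[B]$ is given by a finite recursion rather than by a closed formula. As $\kappa$-symmetry requires, the equations are those of generalized supergravity, so the existence of a dilaton remains a separate condition. We leave the nonlinear inclusion of the dilaton density and the R-R gauge fields for future work, together with the classification of solutions of (3.3) outside $\mathcal U$.

## References

[1] M. Hatsuda, K. Kamimura and W. Siegel, "Superspace with manifest T-duality from type II superstring," arXiv:1403.3887.

[2] W. Siegel, "Two vierbein formalism for string inspired axionic gravity," hep-th/9302036; "Superspace duality in low-energy superstrings," hep-th/9305073.

[3] M. Poláček and W. Siegel, "Natural curvature for manifest T-duality," arXiv:1308.6350.

[4] N. Berkovits and P. S. Howe, "Ten-dimensional supergravity constraints from the pure spinor formalism for the superstring," hep-th/0112160.

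[5] A. A. Tseytlin and L. Wulff, "Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations," arXiv:1605.04884.

[6] M. Cederwall, "Double supergeometry," arXiv:1603.04684.

[7] D. Butter, "Exploring the geometry of supersymmetric double field theory," arXiv:2101.10328; "Type II double field theory in superspace," arXiv:2209.07296.

[8] D. Butter, F. Hassler, C. N. Pope and H. Zhang, "Generalized dualities and supergroups," arXiv:2307.05665.

[9] M. Cederwall, B. E. W. Nilsson and D. Tsimpis, "Spinorial cohomology and maximally supersymmetric theories," hep-th/0110069; M. Cederwall, U. Gran, B. E. W. Nilsson and D. Tsimpis, "Supersymmetric corrections to eleven-dimensional supergravity," hep-th/0409107.

[10] L. Borsten, B. Jurčo, H. Kim, T. Macrelli, C. Saemann and M. Wolf, "Double copy from tensor products of metric BV$^\blacksquare$-algebras," arXiv:2307.02563.

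[11] L. Borsten, M. Jalali Farahani, B. Jurčo, H. Kim, C. Saemann and M. Wolf, "Supergravity and its twists from the double copy," arXiv:2612.41012.

[12] D. Li-Bland and E. Meinrenken, "Courant algebroids and Poisson geometry," arXiv:0811.4470.

[13] A. Corti and M. Reid, "Weighted Grassmannians," math/0206011; see also section 2.B of L. Manivel, "Double spinor Calabi-Yau varieties," arXiv:1709.07736.

[14] A. Nijenhuis and R. W. Richardson, "Cohomology and deformations in graded Lie algebras," Bull. Amer. Math. Soc. **72** (1966) 1.

[15] R. W. Richardson and P. J. Slodowy, "Minimum vectors for real reductive algebraic groups," J. London Math. Soc. **42** (1990) 409.

[16] M. Poláček and W. Siegel, "T-duality off shell in 3D Type II superspace," arXiv:1403.6904.
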